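\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\Qbar{\overline{\mathbb{Q}}}
\newcommand\E{\mathcal{E}}
\newcommand\tX{\widetilde X}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\let\eps\varepsilon

\title{Almost all fullerenes are determined by their spectra\\ among planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the proportion of $n$-vertex fullerenes which share their adjacency
spectrum with another planar graph tends to zero. The proof passes to the flat sphere
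with twelve cone points that underlies a fullerene. We show that a generic such sphere
is determined by its Laplace spectrum, and that the spectrum of the graph approximates
the Laplace spectrum well enough to separate almost all points of Thurston's lattice,
apart from those which triangulate the same sphere. These last are separated by showing
that the spectrum of any fullerene determines the least distance between two pentagons,
up to an error of two.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{fullerene} is a cubic plane graph in which every face is a pentagon or a
hexagon. These graphs are the skeletons of the carbon cages of the same name, and in the
H\"uckel model the eigenvalues of the adjacency matrix give the orbital energies of the
molecule \cite{FM}. Whether such energies identify the molecule is a question of
G\"unthard and Primas \cite{GP}, from which the study of cospectral graphs grew
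\cite{vDH}. For trees the answer is almost always negative \cite{Schwenk}. For
fullerenes we know of no cospectral pair. (Two isomers of $C_{44}$ are cospectral in the
sense of \cite{BBS}, where the eigenvalues come from the dual graph.) However, the
number of isomers on $n$ vertices grows like $n^9$, and as far as we know it has not
been shown that even a positive proportion of them are distinguished by their spectra.
We prove that almost all of them are.

\begin{theorem}\label{main}
As $n\to\infty$ through the even integers, the proportion of $n$-vertex fullerenes which
are cospectral with a non-isomorphic planar graph tends to $0$.
\end{theorem}

The spectra of the related $(3,6)$-fullerenes were found by DeVos, Goddyn, Mohar and
\v{S}\'amal \cite{DGMS}. They regard the graph as lying on a flat surface which is doubly
covered by a torus, and obtain its eigenvalues from the characters of a group of
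translations. For an ordinary fullerene there is no such torus and no such formula. Nor
does the limiting distribution of the eigenvalues help, since a random fullerene
converges locally to the hexagonal lattice \cite{LWC}. We keep the flat surface and
compare the graph with its Laplacian.

A \emph{flat sphere} will mean a sphere with a metric that is Euclidean except at twelve
cone points, each of angle $5\pi/3$. Gluing unit equilateral triangles according to the
dual of a fullerene produces a flat sphere. The continuous counterpart of
Theorem~\ref{main} is the following.

\begin{theorem}\label{cont}
Almost every flat sphere is determined up to isometry, among flat spheres, by the
spectrum of its Laplacian.
\end{theorem}

The model for this statement is Wolpert's theorem on generic hyperbolic surfaces
\cite{Wolpert}. Our analytic input is the trace formula for diffractive geodesics
\cite{Hil05,FW}, which has been used to recover trapezoids \cite{HLR}. The idea of
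recovering a generic configuration from unlabeled lengths by means of algebraic
independence is familiar in rigidity theory \cite{GTT}.

Thurston \cite{Thurston} showed that fullerenes are the lattice points in a
ten-dimensional complex space of flat spheres. We recall this in
Section~\ref{sec:flat}. In Section~\ref{sec:graph} we show that the spectrum of a
fullerene determines the reciprocal Laplace eigenvalues up to a bounded error, and in
Section~\ref{sec:generic} we prove Theorem~\ref{cont}. Together these results will force
almost every cospectral pair to consist of two triangulations of the same flat sphere.
This still leaves a positive proportion of all fullerenes to consider, because the
Goldberg--Coxeter subdivisions of a fullerene with parameters $(2,1)$ and $(1,2)$ give the
same surface. Section~\ref{sec:sep} supplies a spectral invariant which distinguishes
such pairs, and Section~\ref{sec:count} completes the count.

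\section{Flat spheres}\label{sec:flat}

Let $\zeta=e^{\pi i/3}$ and $\E=\Z[\zeta]$. Let $X$ be a flat sphere with set of cone
points $\Sigma$. A \emph{saddle connection} is a straight segment with both ends in
$\Sigma$ and no cone point in its interior; it may cross itself. It is a \emph{loop} if
its ends coincide, and an \emph{arc} if its ends are distinct and it does not cross
itself. The holonomy of $X\setminus\Sigma$ is generated by $\zeta$, so the two ends of a
loop meet at a multiple of $\pi/3$.

A \emph{closed geodesic} is either a periodic straight line avoiding $\Sigma$, or a
cyclic sequence of saddle connections, each starting where the previous one ends, at any
angle. A periodic line lies in a cylinder of parallel ones. Each boundary of this
cylinder is a closed geodesic of the second kind, with the same length and with angle
$\pi$ at every junction.

Parallel transport of a frame defines a local system of free $\E$-modules of rank one on
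$X\setminus\Sigma$. Let $P$ be the first homology of $(X,\Sigma)$ with these
coefficients, and put
\[
 V=\Hom_\E(P,\C),\qquad \Lambda=\Hom_\E(P,\E).
\]
We view elements of $P$ as linear forms on $V$. A path $s$ between cone points has a
class in $P$, defined up to a unit and also denoted by $s$. Developing $X$ in the plane
gives a \emph{period vector} $v\in V$, for which $s(v)$ is the displacement along $s$.
Thus a saddle connection $s$ has length $|s|=|s(v)|$.

Suppose that a tree with vertex set $\Sigma$ is drawn in $X$. Its complement is a disc, so
its eleven edges generate $P$ subject to one relation. In this relation the coefficient
of a pendant edge is a unit multiple of $1-\zeta$, which is itself a unit. Hence
\begin{equation}\label{basis}
 \text{the edges of the tree, with one pendant edge omitted, form a basis of $P$.}
\end{equation}
In particular $V\cong\C^{10}$, and the class of an arc is primitive in $P$.

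Given a triangulation of $X$ by saddle connections, each $v'\in V$ prescribes side
vectors for every triangle. The sum of the resulting signed areas, in units of the unit
equilateral triangle, is a Hermitian form $\ar(v')$ of signature $(1,9)$. It does not
depend on the triangulation. Let $\Gamma$ be the group of $\E$-linear automorphisms of
$\Lambda$ which preserve $\ar$. Reflection of flat spheres is induced by an antilinear
automorphism of $\Lambda$, which together with $\Gamma$ generates a group $\Gamma^\pm$.
The following is due to Thurston \cite{Thurston}; for this description of the group see
\cite{Allcock,ES,EGS}.

\begin{theorem}\label{thurston}
There is a set $V^\circ$, obtained from $\{v:\ar(v)>0\}$ by deleting a locally finite
family of complex hyperplanes, such that period vectors give a bijection between the
isometry classes of flat spheres and the orbits of $U(1)\Gamma^\pm$ on $V^\circ$. The
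isomorphism classes of $n$-vertex fullerenes correspond to the $\Gamma^\pm$-orbits of
vectors $v\in\Lambda\cap V^\circ$ with $\ar(v)=n$.
\end{theorem}

We write $X_v$ for the flat sphere with period vector $v$. For $v'$ near $v$, the sphere
$X_{v'}$ is obtained from a triangulation of $X_v$ by deforming each triangle affinely.
In Theorem~\ref{cont}, ``almost every'' refers to Lebesgue measure on $V^\circ$. By
\cite{ES,EGS}, the number of $n$-vertex fullerenes lies between two positive constant
multiples of $n^9$ for all large even $n$.

Let $\Delta$ be the Friedrichs Laplacian of $X$, with eigenvalues
$0=\mu_0<\mu_1\le\mu_2\le\cdots$. By Weyl's law, $\mu_j\sim4\pi j/\area(X)$. Let
$\Sing(X)$ be the set of $t>0$ at which the distribution $\sum_j e^{-it\sqrt{\mu_j}}$ is
not smooth. Part (a) of the next theorem is from \cite{Hil02,Wunsch}, and part (b) is
from \cite{Hil05,FW}.

\begin{theorem}\label{trace}
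{\rm (a)} Every element of $\Sing(X)$ is the length of a closed geodesic.

{\rm (b)} Suppose that, up to reversal, there is just one closed geodesic of length
$\ell$. Suppose also that it consists of saddle connections, and that at no junction is
the angle on either side equal to $\pi$. Then $\ell\in\Sing(X)$.
\end{theorem}

To be precise about (b), the cited formula gives the leading singularity as a nonzero
factor times the product, over the junction angles $\beta$, of
\[
 \frac{\sin(2\pi^2/\alpha)}{\sin\bigl(\pi(\pi+\beta)/\alpha\bigr)\,
       \sin\bigl(\pi(\pi-\beta)/\alpha\bigr)},\qquad \alpha=5\pi/3 .
\]
This expression never vanishes. It is even in $\beta$, so the geodesic and its reverse
contribute equally.

For $k\ge2$ let $F_k(v)=\sum_{j\ge1}\mu_j(X_v)^{-k}$. The values $F_k(v)$ for $k\ge3$
determine the spectrum of $X_v$.

\begin{lemma}\label{analytic}
Each $F_k$ is real analytic on $V^\circ$.
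\end{lemma}

\begin{proof}
For $v$ near $v_0$, identify $X_v$ with $X_{v_0}$ by a piecewise affine map. The
Dirichlet form and the area element of $X_v$ then have piecewise constant coefficients,
which are analytic in $v$. Let $J$ be the inclusion into $L^2$ of the space of $H^1$
functions of mean zero on $X_{v_0}$. On that space the Dirichlet form of $X_v$ is given
by an invertible operator $D_v$, and the squared $L^2(X_v)$-distance from the constants
is given by $J^*M_vJ$, where $D_v$ and $M_v$ are analytic in the operator norm. By Weyl's
law $J^*J$ is Hilbert--Schmidt, so $J^*M_vJ$ is analytic in the Hilbert--Schmidt norm.
Finally, $F_k(v)=\tr\,(D_v^{-1}J^*M_vJ)^k$.
\end{proof}

\section{Fullerenes as flat spheres}\label{sec:graph}

We first dispose of the planar graphs which are not fullerenes.

\begin{lemma}\label{planar}
A planar graph which is cospectral with a fullerene is a fullerene.
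\end{lemma}

\begin{proof}
The only cycles of length at most five in a fullerene are its twelve pentagons. A
cospectral graph is connected and cubic. Counting closed walks of lengths $3$, $4$ and
$5$ shows that it has girth five and exactly twelve $5$-cycles. In a plane embedding it
therefore has at most twelve faces of size five and no smaller faces. Euler's formula
gives $\sum_f(6-|f|)=12$, so all other faces have size six.
\end{proof}

Now let $G$ be a fullerene with adjacency matrix $A$ and eigenvalues
$3=\lambda_0>\lambda_1\ge\dots\ge\lambda_{n-1}$. Let $X$ be its flat sphere, made of $n$
unit triangles. The next proof uses the vector fields of Raviart and Thomas \cite{RT}.

\begin{theorem}\label{compare}
There is an absolute constant $C$ such that
\[
 \Bigl|\frac1{\mu_j}-\frac1{4(3-\lambda_j)}\Bigr|\le C\quad(1\le j<n),
 \qquad \frac1{\mu_j}\le C\quad(j\ge n).
\]
\end{theorem}

\begin{proof}
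We work with real functions of mean zero. Let $\Pi$ be the projection which averages over
each triangle. We identify its range with the functions of mean zero on $V(G)$, where
$L=3I-A$ is invertible. Take $g$ in this range, and put $u=\Delta^{-1}g$ and
$\xi_0=-\nabla u$. Then $\langle g,\Delta^{-1}g\rangle=\|\xi_0\|^2$, and every vector
field $\xi$ with divergence $g$ satisfies
\begin{equation}\label{pyth}
 \|\xi\|^2=\|\xi_0\|^2+\|\xi-\xi_0\|^2 .
\end{equation}

Consider a flow $\phi$ on $G$ whose net outflow from each triangle $T$ is $\int_Tg$. If
$T$ has vertices $x_1,x_2,x_3$ and $\phi_i$ is the outflow across the side opposite
$x_i$, put $\xi_\phi(x)=\sum_i\phi_i(x-x_i)/(2\area T)$ on $T$. This field has continuous
normal components and divergence $g$. Direct integration gives
\[
 \int_T|\xi_\phi|^2=\frac1{\sqrt3}\Bigl(\frac12\sum_i\phi_i^2
   -\frac1{12}\bigl(\sum_i\phi_i\bigr)^2\Bigr).
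\]
Summing over $T$ and applying Thomson's principle to $G$, we obtain
\begin{equation}\label{thomson}
 \min_\phi\|\xi_\phi\|^2=\tfrac14\langle g,L^{-1}g\rangle-\tfrac1{48}\|g\|^2 .
\end{equation}

By \eqref{pyth} this minimum is at least $\|\xi_0\|^2$. For an upper bound, let $\phi$
consist of the fluxes of $\xi_0$. On each triangle the map $\xi_0\mapsto\xi_\phi$ is
bounded from $H^1$ to $L^2$ and fixes the constant fields. The Poincar\'e inequality
therefore gives $\|\xi_\phi-\xi_0\|=O(\|\nabla^2u\|)$.

We claim that $\|\nabla^2u\|=\|\Delta u\|=\|g\|$. By density it suffices to check the
first equality for finite sums of eigenfunctions. At distance $r$ from a cone point,
separation of variables gives $\nabla u=O(r^{1/5})$ and $\nabla^2u=O(r^{-4/5})$ for
these. So the usual integration by parts produces no boundary terms, and the claim
follows.

Now \eqref{pyth} and \eqref{thomson} show that $\Pi\Delta^{-1}\Pi$ differs from
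$(4L)^{-1}$ by $O(1)$ in norm. The former operator has the same nonzero eigenvalues as
$\Delta^{-1/2}\Pi\Delta^{-1/2}$. This in turn differs from $\Delta^{-1}$ by $O(1)$, by the
Poincar\'e inequality on each triangle. The min-max principle completes the proof.
\end{proof}

\section{Reconstructing a generic flat sphere}\label{sec:generic}

Let $v_1,\dots,v_{10}$ be the coordinates of $v$ in a basis of $P$. We call $v$
\emph{generic} if the eighteen numbers $v_i/v_1$ and $\bar v_i/\bar v_1$ ($i\ge2$) are
algebraically independent. We call $v$ \emph{free} if the twenty numbers $v_i,\bar v_i$
are algebraically independent. Almost every vector is generic, and every generic vector
has a free multiple. Define the field
\[
 K_v=\Qbar(v_i\bar v_j:1\le i,j\le10),
\]
which contains $\ar(v)$ and $|t(v)|^2$ for every $t\in P$.

\begin{lemma}\label{kummer}
Let $w$ be free, and let $t_1,\dots,t_m\in P$ be nonzero and pairwise non-proportional.
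Then $|t_1(w)|,\dots,|t_m(w)|$ are linearly independent over $K_w$. If $m\ge2$, then no
combination of them with positive algebraic coefficients has its square in $K_w$.
\end{lemma}

\begin{proof}
The numbers $t_i(w)$ and their conjugates are distinct primes of the polynomial ring
$\Qbar[w,\bar w]$. So no nonempty product of distinct $|t_i(w)|^2$ is a square in $K_w$.
Hence the signs of the $|t_i(w)|$ can be changed independently by automorphisms over
$K_w$, which gives both statements.
\end{proof}

To apply Theorem~\ref{trace}(b) we must know that a given saddle connection has no
competitors with a proportional class. The function $f$ in the next proof is a version of
Maxwell's lifting of a stressed framework.

\begin{lemma}\label{unique}
Let $e$ and $s$ be distinct saddle connections of $X_v$ whose classes are proportional,
and suppose that $e$ does not cross itself. Then $e$ is a loop. If moreover the angles on
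the two sides of $e$ are $\pi/3$ and $4\pi/3$, then $|e|=\sqrt3\,|s|$.
\end{lemma}

\begin{proof}
Subdivide $X_v$ into triangles so that $e$ and $s$ are unions of edges, and use chains
whose coefficients are parallel vector fields. Let $[s]$ be the $1$-chain along $s$ whose
coefficient is the unit tangent of $s$. Its pairing with $v'\in V$ is
$s(v')\overline{s(v)}/|s|$. Define $[e]$ likewise. These two linear forms are
proportional and are both positive at $v$. So for $\kappa=|e|/|s|$ the chain
$\kappa[s]-[e]$ is a boundary.

Thus there is a vector field, parallel on each triangle, which jumps by $\kappa$ times the
unit tangent across $s$, by minus the unit tangent across $e$, and nowhere else. After
rotation by $\pi/2$ its jumps are normal to the edges. As the sphere is simply connected,
the rotated field is the gradient of a continuous, piecewise affine function $f$. The
normal derivative of $f$ increases by $\kappa$ across $s$ and decreases by $1$ across $e$.

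In polar coordinates about a point $x$ we can write $f=f(x)+r\,g(\theta)$. The
distribution $g''+g$ has mass $\kappa$ at each direction in which $s$ leaves $x$, has
mass $-1$ at each direction in which $e$ leaves $x$, and is otherwise zero. If $f$
attains its maximum at $x$, then $g\le0$. If in addition $x\notin e$, then
$\int g=\int(g''+g)\ge0$, so $f$ is constant near $x$. By connectedness, the maximum is
attained somewhere on $e$. Since $e$ is crossed only by $s$, the function $f$ is convex
along $e$. So the maximum is attained at an end $p$ of $e$.

Consider an open sector at $p$ of angle greater than $\pi$ which contains no end of $e$.
For each interval $[\theta_0,\theta_0+\pi]$ in this sector,
\[
 0\le\int_{\theta_0}^{\theta_0+\pi}(g''+g)\sin(\theta-\theta_0)\,d\theta
   =g(\theta_0)+g(\theta_0+\pi)\le0 .
\]
Hence $g''+g=0$ on the sector and $g$ vanishes on a subinterval, so $g$ vanishes on the
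whole sector. If $e$ were not a loop, we could take the sector to have angle $5\pi/3$.
Then $g\equiv0$, although $g''+g$ has mass $-1$ in the direction of $e$. So $e$ is a loop.

Suppose that its angles are $\pi/3$ and $4\pi/3$. Then $g$ vanishes on the larger sector.
On the smaller sector $[0,\pi/3]$ it follows that $g=-\sin\theta$ near $0$ and
$g=-\sin(\pi/3-\theta)$ near $\pi/3$. So $s$ has an end inside the smaller sector. It
cannot have two, since they would meet at a multiple of $\pi/3$. The two formulas for $g$
agree only at $\theta=\pi/6$, and there the derivative jumps by $\kappa=\sqrt3$.
\end{proof}

By Alexandrov's theorem \cite{Alexandrov}, $X_v$ is the surface of a convex polyhedron,
possibly degenerate, whose vertices are the cone points. Adding diagonals to the faces
gives a triangulation $\tau$ all of whose edges are arcs. By Lemma~\ref{unique} their
classes are pairwise non-proportional. By \eqref{basis}, any two sides of a triangle of
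$\tau$ belong to a basis of $P$ consisting of edges of $\tau$.

\begin{lemma}\label{heard}
If $v\in V^\circ$ is free, then $\Sing(X_v)$ contains
\begin{enumerate}
\item[\rm(a)] twice the length of every arc,
\item[\rm(b)] the perimeter of every triangle of $\tau$, and
\item[\rm(c)] the length of every loop without self-crossings whose angles are $\pi/3$ and
$4\pi/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a closed geodesic of one of these lengths which consists of saddle connections.
By Lemma~\ref{kummer}, it has the same total length in each proportionality class as the
evident one. By Lemma~\ref{unique} and the irrationality of $\sqrt3$, it is the evident
one: the arc traversed back and forth, the boundary of the triangle, or the loop.

In (a) the junction angles are $0$, and in (c) they are $\pi/3$ and $4\pi/3$. In (b) they
are not multiples of $\pi/3$, because $v$ is free and the sides are non-proportional. So
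no junction has an angle $\pi$. It follows that there is also no periodic line of this
length, and Theorem~\ref{trace}(b) applies.
\end{proof}

Take a corner of a triangle of $\tau$, with sides $a,b$ in counterclockwise order. Its
\emph{shape} is the ratio $z$ of the side vector $b$ to the side vector $a$, both directed
away from the corner. So $z$ is a unit times $b(v)/a(v)$. The other two corners of the
triangle have shapes $1/(1-z)$ and $1-1/z$, and the product of the shapes around a cone
point is $\zeta^5$.

\begin{lemma}\label{labels}
Let $w$ be free, and let $t_e\in P$ be nonzero and pairwise non-proportional, where $e$
ranges over the edges of $\tau$. Label each triangle \emph{direct} or \emph{opposite}. To
a corner with sides $a,b$ attach a nonzero algebraic multiple of $t_b(w)/t_a(w)$ if its
triangle is direct, and of the conjugate of this ratio otherwise. If the product of these
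numbers around every cone point is algebraic, then all triangles have the same label.
\end{lemma}

\begin{proof}
Otherwise some edge $e$ separates triangles with different labels. In the product around
an end of $e$, the prime $t_e(w)$ of $\Qbar[w,\bar w]$ then occurs in exactly one factor,
so it does not cancel.
\end{proof}

\begin{lemma}\label{field}
If $v$ is free, then $K_v$ is generated over $\Qbar$ by the squared lengths of the edges
of $\tau$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an automorphism of $\C$ which fixes $\Qbar$ and these squared lengths. For
each shape $z$ it fixes $z\bar z$ and $z+\bar z$. So in each triangle it either fixes all
three shapes or conjugates all three. Applying Lemma~\ref{labels} to the numbers
$\sigma(z)$, with $w=v$ and $t_e=e$, we see that the same alternative holds in every
triangle. The second alternative is impossible, because $\sigma(\zeta^5)=\zeta^5$ is not
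real. Thus $\sigma$ fixes all ratios of periods of edges, and hence fixes $K_v$. As this
holds for every such $\sigma$, the lemma follows.
\end{proof}

We can now prove Theorem~\ref{cont} in the following form.

\begin{theorem}\label{rigid}
Let $v,w\in V^\circ$, with $v$ generic. If $X_v$ and $X_w$ have the same Laplace spectrum,
then $w\in U(1)\Gamma^\pm v$.
\end{theorem}

\begin{proof}
After multiplying $v$ and $w$ by the same scalar, we may assume that $v$ is free. By
Weyl's law $\ar(v)=\ar(w)$. By Theorem~\ref{trace}(a),
\begin{equation}\label{sums}
 \text{each length in Lemma~\ref{heard} is a sum of terms $|t(w)|$ with $0\ne t\in P$.}
\end{equation}
So $K_v$ is algebraic over $K_w$, by Lemma~\ref{field}, and $K_w$ has transcendence degree
$19$. After multiplying $w$ by a scalar of modulus one, we may therefore assume that $w$
is free as well.

\medskip\noindent\emph{Step 1: $K_v\subseteq K_w$.}
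Let $\sigma$ be an automorphism of $\C$ which fixes $K_w$. It sends each $|t(w)|$ to
$\pm|t(w)|$. So by \eqref{sums}, it sends each length in Lemma~\ref{heard} to a real
number of no larger absolute value. In particular it sends the generators in
Lemma~\ref{field} to positive numbers, and hence it commutes with complex conjugation on
$K_v$. Using a basis of edges of $\tau$, we see that the matrix $(\sigma(v_i\bar v_j))$ is
Hermitian of rank one, with positive diagonal. It therefore equals $(v'_i\bar v'_j)$ for
some $v'\in V$. We have $\ar(v')=\sigma(\ar(w))=\ar(v)$, and
\begin{equation}\label{shrink}
 |e(v')|\le|e(v)|
\end{equation}
for every arc $e$ of $X_v$ and every loop $e$ as in Lemma~\ref{heard}(c).

Any other loop $e$ without self-crossings has angles $2\pi/3$ and $\pi$. Pushing it to the
straight side sweeps out an embedded cylinder, whose far boundary contains a different
cone point. The segments which cross the cylinder from the base point of $e$ to that cone
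point are arcs, with classes $e_0+je$ for $j\in\Z$. Letting $j\to\infty$, we obtain
\eqref{shrink} for $e$ too.

Take a Delaunay triangulation of $X_v$ with vertex set $\Sigma$ (see \cite{BS}). Its edges
may be loops, but they do not cross themselves, so all of them satisfy \eqref{shrink}.
For each edge $e$, the sum $\omega_e$ of the cotangents of the two opposite angles is
nonnegative. For each triangle $T$, let $z\mapsto\alpha_Tz+\beta_T\bar z$ be the
real-linear map which carries its side vectors to those prescribed by $v'$. The cotangent
formula for the Dirichlet energy \cite{PP} gives
\begin{align*}
 \tfrac{\sqrt3}4\ar(v')
 &=\sum_T(|\alpha_T|^2-|\beta_T|^2)\area T
  \le\sum_T(|\alpha_T|^2+|\beta_T|^2)\area T\\
 &=\tfrac14\sum_e\omega_e|e(v')|^2
  \le\tfrac14\sum_e\omega_e|e(v)|^2=\tfrac{\sqrt3}4\ar(v).
\end{align*}
The two ends are equal, so every $\beta_T$ is zero. Adjacent triangles then have the same
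$\alpha_T$. Thus $v'$ is a multiple of $v$, by a scalar of modulus one, and $\sigma$ fixes
$K_v$. Since $\sigma$ was arbitrary, $K_v\subseteq K_w$.

\medskip\noindent\emph{Step 2: lengths.}
Let $e$ be an edge of $\tau$. By \eqref{sums}, Step~1 and Lemma~\ref{kummer},
\[
 |e(v)|=m_e|t_e(w)|
\]
for some primitive $t_e\in P$ and some positive algebraic number $m_e$. The $t_e$ are
pairwise non-proportional, because the lengths $|e(v)|$ are linearly independent over
$\Qbar$. Now apply \eqref{sums} to the perimeter of a triangle containing $e$, and compare
the coefficients of $|t_e(w)|$. This expresses $m_e$ as a nonempty sum of absolute values
of nonzero elements of $\E$. Hence $m_e\ge1$.

\medskip\noindent\emph{Step 3: shapes.}
Let a triangle of $\tau$ have sides $a,b,c$, and let $z$ be the shape of the corner between
$a$ and $b$. Put $a'=m_at_a$, and define $b',c'$ likewise. By Step~1, $z$ is a rational
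function of $w$ and $\bar w$ with algebraic coefficients. It satisfies
$|z|^2=|b'/a'|^2$ and $|1-z|^2=|c'/a'|^2$ at the free vector $w$, and therefore
identically. So $|a'|,|b'|,|c'|$ satisfy the triangle inequalities on a dense subset of
$V$, and hence on all of $V$.

On $\ker a'$ we thus have $|b'|=|c'|$. It follows that $c'=\lambda a'+\nu b'$ for algebraic
numbers $\lambda,\nu$ with $|\nu|=1$. Restricting to $\ker b'$ gives $|\lambda|=1$. The
number $z'=-\nu b'(w)/(\lambda a'(w))$ has $|z'|=|z|$ and $|1-z'|=|1-z|$, so $z$ equals
$z'$ or $\bar z'$. Label the triangle direct or opposite accordingly. All three of its
shapes then have the form required in Lemma~\ref{labels}, so all triangles receive the
same label. Replacing $X_v$ by its mirror image if necessary, we may assume that all are
direct.

\medskip\noindent\emph{Step 4: the lattice.}
Since $\tau$ is connected, Step~3 shows that $e(v)=\rho\,u_em_et_e(w)$ for every edge $e$.
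Here $\rho$ does not depend on $e$, the $u_e$ are algebraic, and $|\rho|=|u_e|=1$. Define
a linear map $g:V\to V$ by requiring that
\begin{equation}\label{g}
 e\circ g=u_em_et_e
\end{equation}
for the edges $e$ in some basis of $P$. Then $v=\rho\,gw$, and $g$ has algebraic entries.
As $w$ is free, \eqref{g} holds for every edge, and $\ar(gw)=\ar(w)$ implies that $g$
preserves $\ar$. In particular $|\det g|=1$.

For any basis $B$ of edges we now have $1=|\det(t_e)_{e\in B}|\prod_{e\in B}m_e$, where
the determinant lies in $\E$. Since $m_e\ge1$, every $m_e$ equals $1$ and $(t_e)_{e\in B}$
is a basis of $P$. In a triangle with sides $a,b,c$, the class $c$ is a combination of $a$
and $b$ with unit coefficients. Apply \eqref{g} to this relation. As $t_a$ and $t_b$
belong to a basis, $u_a/u_c$ and $u_b/u_c$ lie in $\E$, and so they are units. Hence all
the $u_e$ agree, up to units, with a single number $u$. The map $u^{-1}g$ carries a basis
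of $P$ to a basis and preserves $\ar$. It therefore belongs to $\Gamma$, as required.
\end{proof}

\section{Computing the pentagon separation}\label{sec:sep}

The Laplacian of $X_v$ does not change when $v$ is multiplied by a scalar of modulus one.
We need an invariant which does. The \emph{separation} $d(G)$ of a fullerene $G$ is the
least distance in the dual graph between two pentagons.

\begin{theorem}\label{sep}
If $G$ and $G'$ are cospectral fullerenes, then $|d(G)-d(G')|\le2$.
\end{theorem}

We begin by extending $d$ to $V^\circ$. The \emph{hexagonal norm}
$\|z\|=\frac2{\sqrt3}\max_j\im(\zeta^jz)$ has the convex hull of the units of $\E$ as its
unit ball. It is invariant under holonomy, so it defines the hexagonal length of a path in
$X_v$, using the frames determined by $v$. Let $d(v)$ be the least hexagonal distance
between two distinct cone points. This function is continuous, and $d(rv)=r\,d(v)$ for
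$r>0$.

If $v$ represents a fullerene $G$, then the hexagonal distance between vertices of the
dual triangulation is their graph distance. Indeed, edges have norm one, and the graph
distance from a vertex is $1$-Lipschitz when extended affinely over the triangles. Thus
$d(v)=d(G)$.

Let $\tX$ be the completion of the universal cover of $X_v\setminus\Sigma$. It is a
CAT(0) complex with finitely many shapes of cells (see \cite{BH}). Its geodesics also
minimize hexagonal length. To see this, note that the hexagonal length of a path is
proportional to the measure of its crossings with lines in the directions $\zeta^j$. A
geodesic crosses almost every such line at most once, and only if the line separates its
ends. It follows that $d(v)$ is the hexagonal length of a saddle connection with distinct
ends. This saddle connection is an arc, since a self-crossing would provide a shortcut.

A nontrivial deck transformation $\gamma$ of $\tX$ is of one of two types. It is
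\emph{peripheral} if it rotates about a cone point $\tilde p$. The angle is then at least
$5\pi/3$, so the geodesic from any $y$ to $\gamma y$ passes through $\tilde p$. Otherwise
$\gamma$ is \emph{essential}. It then has an axis, which we may choose to project to a
closed geodesic made of saddle connections. We use the same two words for closed curves
in $X_v\setminus\Sigma$.

\begin{lemma}\label{loops}
Every closed geodesic of $X_v$ has hexagonal length at least $2d(v)$.
\end{lemma}

\begin{proof}
A closed geodesic which uses a saddle connection with distinct ends must use at least two
such, counted with multiplicity. So it suffices to treat loops. Among the loops of
hexagonal length less than $2d(v)$, take one of least Euclidean length. On one side its
ends meet at an angle less than $\pi$. Cutting this corner gives a closed curve in
$X_v\setminus\Sigma$ of smaller Euclidean length and no larger hexagonal length.

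The deck transformation of this curve carries one end of the lifted loop to the other.
The geodesic between these ends contains no further cone point, so the transformation is
essential. Its axis gives a closed geodesic of hexagonal length less than $2d(v)$. This
must consist of loops, and they are shorter than the chosen one, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sep}]
Let $d=d(G)$ and $k=4d+4$, and suppose that $d(G')\ge d+3$. We show that $G$ has more
closed walks of length $k$ than $G'$. We draw walks through the centers of the triangles
of the flat spheres, and count the null-homotopic, peripheral and essential ones
separately.

A walk with $m$ steps and no backtracking runs along a strip of triangles, whose two sides
have total length at most $m$. Consequently, in $\tX$,
\begin{equation}\label{strip}
 \text{if an $m$-step walk joins two triangles, their vertices are within distance
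 $m/2+2$.}
\end{equation}

\smallskip\noindent\emph{Essential walks.}
Applying \eqref{strip} to high powers of an essential walk and using Lemma~\ref{loops}, we
see that such a walk in $G'$ has length at least $4d(G')>k$. In $G$, take a shortest dual
path between two pentagons at distance $d$. The walk which encircles this path has length
$6(d+1)-2-2d=k$. It encloses exactly two pentagons, so its homology class shows that it is
essential.

\smallskip\noindent\emph{Null-homotopic walks.}
These develop to closed walks in the hexagonal lattice. Fix a closed $k$-step walk $W$ in
that lattice, with a prescribed first edge. Each of the $3n$ directed edges of $G$ is the
first edge of one walk making the same turns as $W$. We claim that exactly $3n-60m(W)$ of
these walks are closed and null-homotopic, where $m(W)$ is the number of hexagons around
which $W$ has nonzero winding number.

Work in the dual triangular grid. Let $R$ be the interior of the smallest intersection of
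grid half-planes which contains the triangles visited by $W$. Then $W$ crosses every grid
line meeting $R$ at least twice. A segment between gridpoints at distance $j$ meets $2j+3$
grid lines. So if both gridpoints lie in $R$, then $k\ge4j+6$, which gives $j<d$.

Choose a point $o$ inside the first triangle of $W$, on no line through two gridpoints. A
directed edge of $G$ identifies this triangle with a triangle of $X$. Say that the edge is
\emph{blocked} at a gridpoint $h\in R$ if the segment from $o$ to $h$, transferred to $X$,
ends at a cone point. For each $h$, exactly $60$ edges are blocked at $h$. Indeed, there
are twelve cone points, each has five directions of arrival with the required inclination
to the grid, and each of these can be traced back uniquely.

If an edge is blocked nowhere, then following rays from $o$ gives a local isometry from
$R$ to $X\setminus\Sigma$. The corresponding walk is then closed and null-homotopic.
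Suppose instead that the edge is blocked at $h$. Every saddle connection has hexagonal
length at least $d$, by Lemma~\ref{loops}. So following rays from the cone point embeds
the universal cover of $R\setminus\{h\}$ in $\tX$, avoiding all cone points. Hence the edge
is blocked nowhere else, and the corresponding walk is closed and null-homotopic exactly
when $W$ has winding number zero about $h$. This proves the claim. The same argument
applies to $G'$, so the two graphs have equally many null-homotopic closed walks of
length $k$.

\smallskip\noindent\emph{Peripheral walks.}
Fix a cone point $p$, and let $X_p$ be the quotient of $\tX$ by the stabilizer of a lift
of $p$. The peripheral closed walks about $p$ correspond bijectively to the closed walks
in $X_p$ with nonzero winding number about $p$. By Lemma~\ref{loops}, out to a radius equal
to the separation, $X_p$ agrees with the infinite triangulated cone $Y$ which has a single
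vertex of degree five. Let $N$ be the number of closed $k$-step walks in $Y$ with nonzero
winding number.

In $G'$, a peripheral walk of length $k$ stays within distance $k/4+1=d+2$ of its cone
point. This follows from \eqref{strip}, because the geodesic from a vertex to its image
passes through that point. So $G'$ has at most $12N$ such walks.

To see that $G$ has at least $12N$, we check that the walks counted by $N$ stay within
distance $d$ of the apex of $Y$. Since $k$ is even, their winding numbers are even. So
they cross the five grid rays from the apex at least ten times in all. A triangle outside
the ball of radius $d$ has center $a+b\zeta$ in one of the five sectors, with $a,b>0$ and
$a+b>d$. It is separated from the apex by
$\lfloor a\rfloor+\lfloor b\rfloor+\lfloor a+b\rfloor\ge2d-1$ grid lines, each bounding a
flat half-plane. A walk which visits this triangle and winds around the apex crosses each
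of these lines at least twice. Its length would be at least $10+2(2d-1)>k$.

\smallskip
Adding the three counts gives $\tr A_G^k>\tr A_{G'}^k$, a contradiction.
\end{proof}

\section{Counting cospectral fullerenes}\label{sec:count}

Let $S=\{v\in V:\ar(v)=1\}$, with its invariant measure $\vol$. An $n$-vertex fullerene is
represented by vectors in $\Lambda\cap\sqrt n\,S$. We need two standard estimates for these
lattice points.

\begin{lemma}\label{points}
{\rm (a)} There is a constant $C$ such that every compact $Z\subset S$ satisfies
\[
 \limsup_{n\to\infty} n^{-9}\,|\Lambda\cap\sqrt n\,Z|\le C\vol(Z).
\]

{\rm (b)} For every $\eps>0$ there is a compact $S_\eps\subset S$ such that, for every $n$,
all but $\eps n^9$ of the $\Gamma$-orbits in $\Lambda\cap\sqrt n\,S$ meet $\sqrt n\,S_\eps$.
\end{lemma}

\begin{proof}
On $\Lambda\cong\Z^{20}$, the function $\ar$ is a nondegenerate integral quadratic form.
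For smooth compactly supported $\varphi$ on $S$, the circle method \cite{Birch,HB} gives
\[
 \sum_{v\in\Lambda\cap\sqrt n\,S}\varphi(v/\sqrt n)
   =\mathfrak S(n)\,n^9\int\varphi\,d\!\vol+o(n^9),
\]
where the singular series $\mathfrak S(n)$ is bounded. This implies (a).

For (b) we use reduction theory \cite{Borel}. It provides finitely many coordinate systems
$(x,y,u)\in\C\times\C\times\C^8$, defined over $\Q(\zeta)$, in which
$\ar=\re(x\bar y)-Q(u)$ with $Q$ positive definite. It also provides a constant $C_1$ with
the following property. For each $\delta>0$ there is a compact subset of $S$ such that
every $\Gamma$-orbit in $S$ either meets this subset or contains a point with
\[
 0<|x|^2\le\delta,\qquad |u|\le C_1|x|,\qquad |\im(x\bar y)|\le C_1|x|^2
\]
in one of the coordinate systems.

We count the lattice points in $\sqrt n$ times such a region. Given $x$, we have
$x\bar y=n+O(|x|^2)$, which leaves $O(|x|^2)$ choices for $y$. Then $Q(u)$ has a prescribed
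value of size $O(|x|^2)$. A positive definite form in sixteen variables represents such a
value in $O(|x|^{14})$ ways. Summing over $|x|^2\le\delta n$ gives $O(\delta^9n^9)$ points,
and (b) follows by taking $\delta$ small.
\end{proof}

We call $x\in S\cap V^\circ$ \emph{good} if it has the following three properties.
\begin{enumerate}
\item[(i)] The vector $x$ is generic.
\item[(ii)] Every nonzero linear form $t$ with algebraic coefficients has $\im t(x)\ne0$.
\item[(iii)] Some nineteen of the functions $F_k$, $k\ge3$, have independent differentials
at $x$.
\end{enumerate}

\begin{lemma}\label{good}
Almost every point of $S$ is good.
\end{lemma}

\begin{proof}
Only (iii) needs an argument. Let $r$ be the largest dimension of the span of the $dF_k$ at
a point of $V^\circ$. This dimension is attained on an open set, and hence at a generic
vector $v$. Near $v$, all the $F_k$ are constant on the level set of $r$ of them, which is a
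manifold of dimension $20-r$. By Theorem~\ref{rigid} this manifold lies in a countable
union of circles, so $r\ge19$. By Lemma~\ref{analytic}, (iii) therefore holds outside a
proper analytic subset of the connected set $V^\circ$. The exceptional set is invariant
under scaling, since the $F_k$ are homogeneous, so it has measure zero in $S$.
\end{proof}

The \emph{content} of a nonzero $v\in\Lambda$ is $|\alpha|$, where $v=\alpha v^0$ with
$\alpha\in\E$ and $v^0$ primitive.

\begin{lemma}\label{key}
Let $K\subset S$ be a compact set of good points, and let $M>0$. There is an open
neighborhood $U$ of $K$ in $S\cap V^\circ$ such that the following holds for all large $n$.
If $v,w\in\Lambda\cap\sqrt n\,U$ represent cospectral fullerenes and $v$ has content at most
$M$, then the two fullerenes are isomorphic.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples $v,w$ with $n\to\infty$. Passing to a
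subsequence, we have $v/\sqrt n\to x$ and $w/\sqrt n\to y$ with $x,y\in K$. By
Theorem~\ref{compare}, the reciprocal eigenvalues of the rescaled spheres $X_{v/\sqrt n}$
and $X_{w/\sqrt n}$ differ by $O(1/n)$, uniformly in the index. Since $F_{k-1}$ is bounded
near $K$, it follows that
\begin{equation}\label{close}
 F_k(v/\sqrt n)-F_k(w/\sqrt n)=O(1/n)\qquad\text{for each }k\ge3 .
\end{equation}
Thus $X_x$ and $X_y$ have the same spectrum. By Theorem~\ref{rigid}, after applying a fixed
element of $\Gamma^\pm$ to every $w$, we may assume that $y\in U(1)x$.

By (iii), nineteen of the $F_k$ are local coordinates on $V^\circ/U(1)$ near $x$. So
\eqref{close} gives $w=\rho v+O(n^{-1/2})$ with $|\rho|=1$. As $v=O(n^{1/2})$, the exterior
product $v\wedge w$ is bounded. It lies in the lattice $\Lambda\wedge\Lambda$, so we may
assume that it is constant. If it were nonzero, all the vectors $v$ would lie in a fixed
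plane defined over $\Q(\zeta)$. So would $x$, contrary to (i).

Hence $w=\lambda v$, and $|\lambda|=1$ because $\ar(v)=\ar(w)$. Writing $v=\alpha v^0$ with
$v^0$ primitive, we have $\lambda\alpha\in\E$ and $|\alpha|\le M$. So there are only finitely
many possibilities for $\lambda$, and we may assume that it is constant. It is not a unit of
$\E$, since the two fullerenes are not isomorphic.

Theorem~\ref{sep} gives $|d(v)-d(\lambda v)|\le2$. Dividing by $\sqrt n$ and passing to the
limit, we find that $d(x)=d(\lambda x)$. Both minima are attained by arcs, whose classes are
primitive. So there are primitive $s,s'\in P$ with $\im s(x)=\im\bigl(\lambda s'(x)\bigr)$.
By (ii), $s=\lambda s'$. This makes $\lambda$ a unit, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{planar} we need only consider cospectral pairs of fullerenes. Fix $\eps>0$.
There are $O(m^9)$ fullerenes on $m$ vertices. So the number of $n$-vertex fullerenes whose
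vectors have content greater than $M$ is
\[
 \sum_{\alpha\in\E,\ |\alpha|>M}O\bigl((n/|\alpha|^2)^9\bigr)=O(M^{-16}n^9).
\]
Choose $M$ so that this is at most $\eps n^9$. Take $S_\eps$ from Lemma~\ref{points}(b). By
Lemma~\ref{good} there is a compact set $K\subseteq S_\eps$ of good points with
$\vol(S_\eps\setminus K)<\eps$. Take $U$ from Lemma~\ref{key}.

Call an $n$-vertex fullerene \emph{ordinary} if it is represented by a vector in
$\sqrt n\,U$ of content at most $M$. Applying Lemma~\ref{points}(a) to $S_\eps\setminus U$,
we see that for large $n$ at most $(C+3)\eps n^9$ fullerenes are not ordinary. No two
non-isomorphic ordinary fullerenes are cospectral. So a cospectral mate of an ordinary
fullerene is not ordinary, and different ordinary fullerenes have different mates. Hence at
most $2(C+3)\eps n^9$ fullerenes have a mate. The total number of $n$-vertex fullerenes is at
least a positive constant times $n^9$, and $\eps$ is arbitrary. The theorem follows.
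\end{proof}

Our argument gives no rate of convergence, and it does not decide whether any two fullerenes
are cospectral. Planarity of the mate is used only in Lemma~\ref{planar}. If every graph
cospectral with a fullerene turned out to be planar, then almost all fullerenes would be
determined by their spectra among all graphs. We do not know whether this is so.

\end{document}
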